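\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{informal}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\topc}{\operatorname{top}}

\title{How Many Votes Is a Preference Worth?\\ Participation Rules Out Constant Distortion and Supermajority Consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagenumbering{roman}
\maketitle

\begin{abstract}
A voting rule satisfies \emph{participation} if no voter is ever better off staying home. Moulin showed that no such rule elects every Condorcet winner. But can it guarantee even an \emph{approximately} good winner? Deterministic rules can achieve metric distortion $3$. Positional scoring rules, the standard examples of rules with participation, have unbounded distortion. To our knowledge, it has been open whether any deterministic rule achieves both participation and constant distortion.

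We answer this question in the negative for all anonymous and homogeneous rules, that is, all rules that depend only on the fraction of voters casting each ranking. For every constant $D$ and all sufficiently many candidates, every such rule with participation has distortion greater than $D$. The same construction extends Moulin's theorem to every supermajority short of unanimity: the rule must sometimes reject a candidate who defeats each opponent with, say, $99\%$ of the votes.

Berker, Conitzer, Hartman, Liu, and Oesterheld price a manipulation in additional truthful votes. We price a single voter's preference between two candidates in the same currency. These prices add up along a ballot, so every ballot has a stretch on which they are almost zero. We then assemble an arbitrarily large electorate whose entire consensus lies in such stretches, and show that a group of bounded size overrules it.
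\end{abstract}

\clearpage
\tableofcontents
\clearpage
\pagenumbering{arabic}

\begin{center}
\emph{A rule that never punishes a voter must sometimes ignore almost all of them.}
\end{center}

\section{Introduction}

Mira, the clerk of a small town, is drafting its election charter. The council wants two promises in it. First, no resident should ever regret having gone to the polls. Second, a candidate who would beat each opponent head-to-head should take office. Mira reports that this cannot be done: with four or more candidates, every rule that keeps the second promise breaks the first \cite{Mou88}.

The council refuses to give up the first promise, but it is flexible about the second. Perhaps the guarantee could be reserved for landslides, in which a candidate wins every matchup with $99\%$ of the votes. Or perhaps the charter could merely promise that the winner is never a thousand times worse for the town than the best candidate. Mira knows rules that achieve a factor of three \cite{GHS20,KK22}, so a factor of a thousand seems to leave plenty of room. She returns to her desk with one question: \emph{how weak must the second promise be before it can be kept together with the first?}

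\subsection{How Many Votes Is a Preference Worth?}

We show that no constant will do. The following example illustrates why the obvious attempt fails.

\begin{example}\label{ex:intro}
Consider the rule that elects a candidate who wins every pairwise comparison with at least $99\%$ of the votes if there is one, and runs Plurality otherwise. The candidates are $a,b,z_1,\ldots,z_{200}$, and the preferences are as follows.
\begin{center}
\begin{tabular}{c|l}
Voter $i$, for $1\le i\le198$ & $z_i\succ a\succ\cdots\succ b$\\
Two more voters & $b\succ a\succ\cdots$\\
Latecomer $i$, for $i\in\{199,200\}$ & $z_i\succ z_1\succ a\succ\cdots\succ b$
\end{tabular}
\end{center}
Before the latecomers arrive, $a$ wins every comparison with at least $198$ of $200$ votes and is elected. After the first latecomer votes, $a$ still has at least $199$ of $201$ votes in every comparison, which suffices. After the second, $a$ has only $199$ of $202$ votes against $z_1$. The rule falls back on Plurality and elects $b$, whom the second latecomer ranks last.
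\end{example}

Plurality itself satisfies participation. Its weakness in Example~\ref{ex:intro} is that the preference for $a$ over $b$, shared by almost everyone, is worth zero votes. A better rule must give that preference some value.

To measure this value for an arbitrary rule, we count additional votes, as Berker et al.\ \cite{BCHLO26} do for manipulations. Let two blocs of voters, one championing $p$ and one championing $q$, be evenly matched. Now add a voter who prefers $p$ to $q$. The \emph{price} of her preference is the amount by which the bloc for $q$ must grow in order to win. We show that, under participation, prices accumulate along her ballot, although their total is bounded. Long ballots therefore contain stretches that are almost free, and a consensus hidden in such stretches has almost no effect.

\begin{table}[t]
\centering\small
\begin{tabular}{lll}
\toprule
\textbf{Rule or class} & \textbf{Participation} & \textbf{Metric distortion}\\
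\midrule
Copeland & no, for $m\ge4$ \cite{Mou88} & $5$ \cite{ABEPS18}\\
Plurality Matching (fixed tie-breaking) & no, for large $m$ (Corollary~\ref{cor:dist}) & $3$ \cite{GHS20}\\
Positional scoring rules & yes & $\Omega(\sqrt{\log m})$ \cite{ABEPS18}\\
\midrule
\textbf{Any} anonymous, homogeneous rule & if yes & then \textbf{unbounded} (Corollary~\ref{cor:dist})\\
\bottomrule
\end{tabular}
\caption{Participation and distortion of deterministic rules with $m$ candidates.}
\label{tab:summary}
\end{table}

\subsection{Our Contributions}

\paragraph{A Universal Impossibility.} Our main result applies to every deterministic rule that depends only on the fraction of voters casting each ranking. We do not assume neutrality, continuity, monotonicity, or reinforcement.

\begin{informal}[Informal statement of Theorem~\ref{thm:main}]
Fix any constant $D$ and let the number of candidates be large enough. Every anonymous and homogeneous rule with participation rejects, in some election, a candidate who wins all pairwise comparisons with a $\frac{D}{D+1}$ fraction of the votes, and elects one whose social cost is more than $D$ times as large.
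\end{informal}

Thus, participation is incompatible with constant distortion (Corollary~\ref{cor:dist}) and with supermajority consistency at any quota below $1$ (Corollary~\ref{cor:quota}). To our knowledge, the best previous distortion lower bound for this class was $3$, the bound that holds for all deterministic rules. Super-constant bounds were known for particular rules and for positional scoring rules (Table~\ref{tab:summary}).

\paragraph{Exchange Rates and Their Calibration.} Section~\ref{sec:contests} defines the exchange rate between two ballots and shows that these rates obey a one-sided inequality around every triangle. Section~\ref{sec:calibration} uses Ramsey's theorem to pad any finite system of ballots so that the inequalities become almost tight. All the relevant contests are then decided by a single weight for each ballot.

\paragraph{From One Cheap Voter to Many.} Section~\ref{sec:main} arranges voters on the leaves of a tree and finds a node at which many of them are cheap simultaneously. A bloc of bounded size then moves the outcome along a path of candidates, where each step is opposed by at most one voter. The path ends at a candidate that all of these voters rank far down.

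\paragraph{Key Takeaways.}
\begin{itemize}[leftmargin=0.5cm,itemsep=1pt]
\item The unbounded distortion of scoring rules does not depend on their adding up points. It already follows from participation.
\item Moulin's paradox persists when the rule is constrained only in landslides.
\item The result has two limitations. It assumes homogeneity, and the number of candidates it needs is a Ramsey number, so it gives no useful rate of growth.
\end{itemize}

\subsection{Related Work}\label{sec:related}

\subsubsection{Pricing in Votes}

Berker et al.\ \cite{BCHLO26} ask how many truthful copies of a voter are needed to match her best manipulation. They prove that no anonymous and onto rule has a bound below $m-2$ that holds for all electorate sizes. They do not study which guarantees are compatible with participation.

Our proof shares three ideas with their work. The first is to measure an ordinal incentive by the additional votes that offset it; we follow them in working with rational profiles. The second is to relate a cycle of three ballots to the two-ballot profiles obtained from it, as in their bound for biranking-majority-consistent rules. The third resembles their universal bound: make pairwise comparisons additive, then find a link of a long chain that carries only a small part of the total. They obtain additivity by differentiating a Lipschitz family of junctions, using their leverage bound. We have no such bound, and obtain additivity by a Ramsey argument.

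\subsubsection{The No-Show Paradox}

The paradox was named by Fishburn and Brams \cite{FB83}. Moulin \cite{Mou88} proved that it affects all Condorcet extensions, and Brandt, Geist, and Peters \cite{BGP17} determined how many voters are needed. Like Moulin, we confine the winner by adding ballots that rank few relevant candidates above it.

The closest earlier result on quotas is due to Holzman \cite{Hol88}. He requires the rule to elect a candidate who is \emph{not defeated} by a given supermajority whenever one exists, and determines the quotas for which this is compatible with participation. Our requirement is much weaker, since it applies only when one candidate \emph{defeats all others} by that supermajority. On the positive side, Woodall \cite{Woo97} gave a rule that combines participation with respect for solid majorities. Such rules show that participation does not force a rule to be a scoring rule.

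\subsubsection{Metric Distortion}

Anshelevich et al.\ \cite{ABEPS18} proved the lower bound of $3$ for deterministic rules. Gkatzelis, Halpern, and Shah \cite{GHS20} matched it. Later work looks for rules of distortion $3$ that are simpler or satisfy more axioms \cite{KK22,KK23,Ros26}. Our theorem identifies a classical axiom that cannot be obtained at any constant distortion.

Anshelevich et al.\ also proved that every positional scoring rule has distortion $\Omega(\sqrt{\log m})$. This is the closest earlier result to ours, and the search for a range of ranks on which a rule places little weight goes back to it. Their rate is far better than ours, but their argument needs a scoring vector. Our metrics are the biased metrics of Charikar and Ramakrishnan \cite{CR22}. Passing between two alternatives by changing one voter's comparison at a time is a classical device from the theory of separable preferences \cite{Deb60}.

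\section{Preliminaries}\label{sec:prelim}

\paragraph{Elections and Rules.} Let $C$ be a set of $m$ candidates. A \emph{ballot} $r$ is a strict ranking of $C$, with first choice $\topc(r)$. We write $c\succ_r c'$ if $r$ ranks $c$ above $c'$, and $c\succeq_r c'$ to allow $c=c'$. A \emph{profile} $P$ gives each ballot a nonnegative integer multiplicity, with total $|P|>0$. We identify a ballot with the profile consisting of one copy of it.

A \emph{rule} $f$ maps each profile to one candidate. Rules are therefore anonymous, and any tie-breaking is part of the rule. The rule is \emph{homogeneous} if $f(tP)=f(P)$ for all positive integers $t$. It satisfies \emph{participation} if $f(P+r)\succeq_r f(P)$ for all $P$ and $r$.

A homogeneous rule extends to rational multiplicities, which we call \emph{masses}, by clearing denominators. Adding voters one at a time then turns participation into
\begin{equation}\label{eq:part}
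f(P+\mu r)\succeq_r f(P)\qquad\text{for every rational profile $P$ and rational $\mu\ge0$.}
\end{equation}
All masses below are rational.

\paragraph{Supermajorities and Distortion.} For $\sigma\in(\frac12,1)$, a candidate $a$ is a \emph{$\sigma$-supermajority winner} if, for every $c\ne a$, at least a $\sigma$ fraction of the voters rank $a$ above $c$.

A pseudometric $d$ on the voters and candidates is \emph{consistent} with a profile if $d(v,c)\le d(v,c')$ whenever voter $v$ ranks $c$ above $c'$. The \emph{social cost} of $c$ is $\cost(c)=\sum_v d(v,c)$. A rule has \emph{distortion} at most $D$ if $\cost(f(P))\le D\cdot\cost(c)$ for all profiles $P$, all consistent $d$, and all $c$.

\begin{lemma}[Biased metrics \cite{CR22}]\label{lem:metric}
Let $x:C\to\mathbb R_{\ge0}$. For each voter $v$, let $y_v\ge0$ satisfy $x(c)-x(c')\le2y_v$ whenever $c\succ_v c'$. Then some consistent pseudometric has
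\[
d(v,c)=y_v+\min\{x(c'):c\succeq_v c'\}.
\]
In particular, if $x(a)=0$, then $\cost(a)=\sum_v y_v$.
\end{lemma}
\begin{proof}
These values are nondecreasing along each ballot. For any voters $v,v'$ and candidates $c,c'$,
\[
d(v,c)\le y_v+x(c)\le y_v+y_{v'}+d(v',c)\le d(v,c')+d(v',c')+d(v',c).
\]
So in the complete bipartite graph with these edge lengths, no path is shorter than the edge joining its ends. Let $d$ be the shortest-path distance.
\end{proof}

\section{Contests and Exchange Rates}\label{sec:contests}

Throughout, $D\ge2$ is an integer. We first isolate a property that any rule with either of our two guarantees must have for some $D$.

\begin{definition}[Admissible Rules]
A rule is \emph{$D$-decisive} if $f(B+\mu r)=\topc(r)$ whenever $\mu>0$ and $\mu\ge D|B|$, where $B$ may be empty. It is \emph{admissible} if it is homogeneous, $D$-decisive, and satisfies participation.
\end{definition}

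Fix an admissible rule $f$. We write $\hat p$ for a ballot with first choice $p$, and abbreviate $\succ_{\hat p}$ to $\succ_p$.

\begin{definition}[Rivals and Contests]
Ballots $\hat p$ and $\hat q$, with $p\ne q$, are \emph{rivals} if no candidate $z$ satisfies both $z\succ_p q$ and $z\succ_q p$. Let $B$ be a possibly empty \emph{background} profile, and give the two rivals positive masses $\mu_p,\mu_q\ge D|B|$. We say that \emph{$p$ beats $q$ over $B$} if $f(B+\mu_p\hat p+\mu_q\hat q)=p$.
\end{definition}

In words, rivals have no candidate on whom they could compromise.

\begin{lemma}[Contests have two outcomes]\label{lem:pair}
Let $\hat p$ and $\hat q$ be rivals with positive masses $\mu_p,\mu_q\ge D|B|$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item Either $p$ beats $q$ or $q$ beats $p$ over $B$.
\item If $p$ beats $q$ over $B$, $p\succ_r q$, and $\mu_p,\mu_q\ge D(|B|+\nu)$ for some $\nu\ge0$, then $p$ beats $q$ over $B+\nu r$.
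\end{enumerate}
\end{lemma}
\begin{proof}
Decisiveness gives $f(B+\mu_p\hat p)=p$ and $f(B+\mu_q\hat q)=q$. By \eqref{eq:part}, the winner $w$ of the contest satisfies $w\succeq_q p$ and $w\succeq_p q$. Rivalry forces $w\in\{p,q\}$. For (b), the new winner is in $\{p,q\}$ by (a), and is weakly above $p$ in $r$ by \eqref{eq:part}.
\end{proof}

Among three rivals, beating is transitive in one direction, and the ballots determine which.

\begin{lemma}[One-way transitivity]\label{lem:trans}
Let $\hat x,\hat y,\hat z$ be pairwise rivals with $y\succ_x z$, and fix positive masses of at least $D|B|$ for them. If $x$ beats $y$ and $y$ beats $z$ over $B$, then $x$ beats $z$ over $B$.
\end{lemma}
\begin{proof}
Otherwise $z$ beats $x$. Let $w$ be the winner when all three ballots are added to $B$. Applying \eqref{eq:part} to each of them in turn gives
\[
w\succeq_x y,\qquad w\succeq_y z,\qquad w\succeq_z x.
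\]
We have $w\succeq_x y\succ_x z$ and $w\succeq_z x$. Since $\hat x$ and $\hat z$ are rivals, $w=x$, and hence $x\succ_y z$. The same rivalry, together with $y\succ_x z$, gives $x\succ_z y$. The last two comparisons contradict the rivalry of $\hat y$ and $\hat z$.
\end{proof}

Over the empty background, a contest is described by one number.

\begin{lemma}[Exchange rates]\label{lem:rate}
For rivals $\hat p,\hat q$ there is a number $\tau(\hat p,\hat q)=-\tau(\hat q,\hat p)\in[-\ln D,\ln D]$ such that, over the empty background, $q$ beats $p$ whenever $\ln(\mu_q/\mu_p)>\tau(\hat p,\hat q)$. If $\hat x,\hat y,\hat z$ are pairwise rivals and $y\succ_x z$, then
\begin{equation}\label{eq:cycle}
\tau(\hat x,\hat y)+\tau(\hat y,\hat z)+\tau(\hat z,\hat x)\le0.
\end{equation}
If instead $z\succ_x y$, this sum is nonnegative.
\end{lemma}
\begin{proof}
By homogeneity, the outcome depends only on $\mu_q/\mu_p$. By \eqref{eq:part}, the set of ratios at which $q$ wins is closed upward. By decisiveness, it contains $D$ but not $1/D$. Let $\tau(\hat p,\hat q)$ be the logarithm of its infimum. Antisymmetry follows from Lemma~\ref{lem:pair}(a).

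Now choose masses with $\ln(\mu_x/\mu_y)$ slightly above $\tau(\hat y,\hat x)$ and $\ln(\mu_y/\mu_z)$ slightly above $\tau(\hat z,\hat y)$. By Lemma~\ref{lem:trans}, $x$ beats $z$, so $\ln(\mu_x/\mu_z)\ge\tau(\hat z,\hat x)$. In the limit, $\tau(\hat z,\hat x)\le\tau(\hat y,\hat x)+\tau(\hat z,\hat y)$, which is \eqref{eq:cycle}. Swapping $y$ and $z$ gives the last claim.
\end{proof}

\section{Calibrating the Exchange Rates}\label{sec:calibration}

Inequality \eqref{eq:cycle} can be strict. Under Borda Count, each of the three rates around a Condorcet cycle on three candidates is $-\ln2$. We now show that padding the ballots with extra candidates removes this slack. The following definition records the features of the ballots that the padding must preserve.

\begin{definition}[Blueprints]\label{def:blueprint}
A \emph{blueprint} consists of a finite simple graph $(V,E)$ and, for each $p\in V$, an ordered list $L_p$ of distinct elements of $V\setminus\{p\}$. For every edge $\{p,q\}$, we require that $q\in L_p$, that $p\in L_q$, and that
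\begin{equation}\label{eq:blueprint}
\text{no element both precedes $q$ in $L_p$ and precedes $p$ in $L_q$.}
\end{equation}
A \emph{realization} identifies $V$ with a subset of $C$ and gives a ballot $\hat p$ with first choice $p$ for each $p\in V$, such that:
\begin{itemize}[itemsep=0pt]
\item $\hat p$ ranks the elements of $L_p$ in the listed order, and above all other elements of $V\setminus\{p\}$;
\item $\hat p$ and $\hat q$ are rivals for every edge $\{p,q\}$.
\end{itemize}
\end{definition}

\begin{proposition}[Calibration]\label{prop:calibration}
For every blueprint, every $D\ge2$, and every $\delta\in(0,1]$, there is $m_0$ such that the following holds for every admissible rule on $m\ge m_0$ candidates. There are a realization and rational weights $w_p\in[1,D^6]$ such that, for every edge $\{p,q\}$ and all positive rationals $\lambda'\ge(1+\delta)\lambda$, candidate $q$ with mass $\lambda'w_q$ beats $p$ with mass $\lambda w_p$ over the empty background.
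\end{proposition}

The idea is to draw a random realization in which all edges have nearly the same expected rate. The sum around a triangle then has a fixed sign and expectation close to zero, so it is usually close to zero.

\begin{proof}
\textit{Step 1: Adding triangles.} Fix a linear order $<$ on $V$. Add a vertex $\omega$, a vertex $p^*$ for each $p\in V$, and a vertex $u_e$ for each edge $e$. For each $e=\{p,q\}$ with $p<q$, insert $u_e$ at the end of $L_p$ and at the beginning of $L_q$. After all these insertions, append $p^*$ to each $L_p$. The new vertices have the lists
\[
L_{u_e}=(\omega,p^*,q^*,p,q),\qquad
L_{p^*}=(p,\ \text{all $u_e$ with $p\in e$},\ \omega),\qquad
L_\omega=(\text{all $p^*$},\ \text{all $u_e$}).
\]
Join $u_e$ to the five elements of its list, and join each $p^*$ to $p$ and $\omega$. We check \eqref{eq:blueprint}, again writing $e=\{p,q\}$ with $p<q$.
\begin{itemize}[itemsep=0pt]
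\item For $e$ itself, the only new element in both lists is $u_e$, which follows $q$ in $L_p$.
\item For $\{u_e,p\}$, none of $\omega,p^*,q^*$ precedes $u_e$ in $L_p$.
\item For $\{u_e,q\}$, only vertices $u_{e'}$ precede $u_e$ in $L_q$, and these are not in $L_{u_e}$.
\item For $\{u_e,p^*\}$ and $\{u_e,q^*\}$, only $\omega$ or $p^*$ can precede the starred endpoint in $L_{u_e}$. Neither precedes $u_e$ in the list of that endpoint.
\item For $\{u_e,\omega\}$ and for the edge from any vertex to its starred copy, one endpoint is first in the other's list.
\item For an edge from a starred vertex to $\omega$, only starred vertices precede it in $L_\omega$, and none of these is in its own list.
\end{itemize}
Each original edge $e$ now has five associated triangles:
\begin{equation}\label{eq:five}
\{p,q,u_e\},\quad\{p,p^*,u_e\},\quad\{q,q^*,u_e\},\quad\{p^*,\omega,u_e\},\quad\{q^*,\omega,u_e\}.
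\end{equation}
Finally, add two separate \emph{test triangles}, each on new vertices $x<y<z$. In the first, $L_x=(y,z)$, $L_y=(z,x)$, and $L_z=(x,y)$. In the second, these lists are reversed. Both satisfy \eqref{eq:blueprint}.

Let $V'$ be the enlarged vertex set, with $<$ extended to it. A realization of the enlarged blueprint restricts to one of the original. Set $\eta=\delta/(240(|E|+1))$, where $E$ is the original edge set.

\medskip\noindent
\textit{Step 2: Giving all edges the same overlap.} For an edge $e=\{p,q\}$ of the enlarged blueprint with $p<q$, let $Z_e$ be the set of elements that occur in both sequences $(p,L_p)$ and $(q,L_q)$. These sequences give $Z_e$ a first and a second linear order.

Take the disjoint union of all the $Z_e$. Identify all the smaller endpoints to one element $\mathsf p$, and all the larger endpoints to one element $\mathsf q$. The first orders overlap only in $\mathsf p$ and $\mathsf q$, on which they agree, so they extend to a linear order on the union. The same holds for the second orders. Call the resulting doubly ordered set $Z$, and let $s=|Z|$. Its first order begins with $\mathsf p$ and its second with $\mathsf q$. By \eqref{eq:blueprint}, no element both precedes $\mathsf q$ in the first order and precedes $\mathsf p$ in the second.

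For each edge $e=\{p,q\}$, create a fresh filler symbol for each element of $Z\setminus Z_e$. Insert these fillers into $L_p$ and $L_q$ so that the common elements of the two sequences form a copy of $Z$. The fillers of $e$ occur in no other list, so they do not affect the common elements of any other edge.

\medskip\noindent
\textit{Step 3: Choosing positions.} Let $N$ be an integer to be fixed shortly, and let $m\ge|V'|N$. Consider integers
\[
2\le i_1<\cdots<i_{s-1}<j_1<\cdots<j_{s-1}\le N.
\]
Draw a pair of ballots uniformly at random subject to the following conditions. Exactly $s$ candidates appear in the first $N$ positions of both. They occupy positions $1,i_1,\ldots,i_{s-1}$ in the first ballot and $1,j_1,\ldots,j_{s-1}$ in the second. With the two induced orders, they form a copy of $Z$. Any two such ballots are rivals, so their exchange rate $\tau$ is defined. Color the set of $2s-2$ integers by $\lfloor\mathbb E[\tau]/\eta\rfloor$.

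The number of colors is bounded in terms of $D$ and $\eta$. By Ramsey's theorem \cite{Ram30}, if $N$ is large enough, there is a set $H\subseteq\{2,\ldots,N\}$ whose size is the total length of all lists and whose $(2s-2)$-subsets all have the same color. The required $N$ depends on neither $f$ nor $m$. Fix it, and put $m_0=|V'|N$.

Split $H$ into consecutive blocks, one for each vertex in the order $<$, with sizes equal to the list lengths. For each $p\in V'$, put $p$ in position $1$, put $L_p$ in the positions of its block, and put fresh fillers in the remaining positions up to $N$. Map all symbols to candidates by a uniformly random injection. Complete each ballot independently and uniformly at random.

Every outcome is a realization. Moreover, the two ballots of each edge have one of the distributions considered above, with positions in $H$. Writing $\tau(p,q)$ for $\tau(\hat p,\hat q)$, we obtain a number $\xi$ such that
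\[
\xi\le\mathbb E[\tau(p,q)]<\xi+\eta\qquad\text{for every edge with $p<q$.}
\]

\medskip\noindent
\textit{Step 4: Extracting the weights.} By Lemma~\ref{lem:rate}, the sum $\tau(x,y)+\tau(y,z)-\tau(x,z)$ is always nonpositive on the first test triangle and always nonnegative on the second. Taking expectations gives $\xi<\eta$ and $\xi>-2\eta$. Hence $|\mathbb E[\tau(p,q)]|\le2\eta$ for every edge.

By Lemma~\ref{lem:rate} again, the sum of the rates around any triangle has a sign that is fixed by the lists. Its expected absolute value is therefore at most $6\eta$. So there is an outcome in which these absolute values, summed over all the triangles in \eqref{eq:five}, total at most $30|E|\eta\le\delta/8$. Fix this outcome, and define
\[
\varphi(p)=\tau(\omega,p^*)+\tau(p^*,p)\in[-2\ln D,\,2\ln D].
\]
For an original edge $e=\{p,q\}$, the five triangles give
\[
\tau(p,q)\approx\tau(p,u_e)-\tau(q,u_e),\qquad
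\tau(p,u_e)\approx\tau(\omega,u_e)-\varphi(p),\qquad
\tau(q,u_e)\approx\tau(\omega,u_e)-\varphi(q),
\]
with total error at most $\delta/8$. Thus $|\tau(p,q)-\varphi(q)+\varphi(p)|\le\delta/8$.

Choose rational $w_p$ with $|\ln w_p-\varphi(p)-3\ln D|\le\delta/8$. Then $w_p\in[1,D^6]$, and
\[
|\tau(p,q)-\ln(w_q/w_p)|\le3\delta/8<\ln(1+\delta).
\]
The proposition follows from Lemma~\ref{lem:rate}.
\end{proof}

\section{A Universal Impossibility for Rules with Participation}\label{sec:main}

We can now state our main theorem.

\begin{theorem}\label{thm:main}
For every integer $D\ge2$, there is $m_0$ with the following property. Let $f$ be an anonymous and homogeneous rule on $m\ge m_0$ candidates that satisfies participation. Then there are a profile $P$, a candidate $a\ne f(P)$, and a consistent pseudometric such that
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $a$ is a $\frac{D}{D+1}$-supermajority winner in $P$, and
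\item $\cost(f(P))>D\cdot\cost(a)$.
\end{enumerate}
\end{theorem}

Before proving it, we record its two immediate consequences.

\begin{corollary}\label{cor:dist}
The smallest distortion achievable by an anonymous and homogeneous rule with participation tends to infinity with the number of candidates. In particular, every anonymous and homogeneous rule of distortion $3$ fails participation once there are enough candidates.
\end{corollary}

\begin{corollary}\label{cor:quota}
For every $\sigma\in(\frac12,1)$ and all sufficiently large $m$, no anonymous and homogeneous rule with participation elects the $\sigma$-supermajority winner whenever one exists.
\end{corollary}

The dependence on $m$ cannot be removed from Corollary~\ref{cor:quota}. Borda Count satisfies participation, and it elects every $\sigma$-supermajority winner if $\sigma>1-1/m$. Indeed, her average score is at least $\sigma(m-1)$, while any opponent's is at most $(m-2)+(1-\sigma)$.

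The proof of Theorem~\ref{thm:main} has three parts. We first build a tree of voters and a blueprint. We then show that each voter is cheap at one of her ancestors in the tree. Finally, we show that $K$ voters who are cheap at the same node can all be overruled by a bloc whose mass does not depend on $K$. Table~\ref{tab:notation} collects the notation.

\subsection{The Construction}

\paragraph{The Walk.} Set
\[
\Lambda=8D^9,\qquad M=24D^{15},\qquad K=(D+1)(M+2).
\]
We define a walk $h^0,\ldots,h^T$ in $\mathbb Z^K$, with unit vectors $e_1,\ldots,e_K$. It starts at $h^0=0$ and has two phases.
\begin{enumerate}[itemsep=1pt]
\item For each pair $i<k$, in order of nondecreasing $k-i$, it visits
\[
-e_i,\qquad -e_i-e_k,\qquad -e_k,\qquad 0.
\]
Let $t(i,k)$ be the unique time at which it is at $-e_i-e_k$. Also put $t(i,i)=0$.
\item It then raises coordinates $1,\ldots,K$ by one, in turn, for $D+1$ rounds. It ends at $h^T=(D+1,\ldots,D+1)$.
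\end{enumerate}
\emph{Step $t$} goes from $h^{t-1}$ to $h^t$. We say that index $i$ \emph{opposes} the step if it raises coordinate $i$. Each step is opposed by at most one index. At every point of the walk, the coordinates differ by at most one, and at most two are negative.

Set
\[
\varepsilon=\frac1T,\qquad\delta=\frac\varepsilon4,\qquad\rho=\frac{1+\varepsilon}{(1+\delta)^2}\in(1,2),
\]
and let $J$ be the least positive integer with $D\rho^{J-1}\ge4D^9$. Note that $D\rho^{J-1}\le\Lambda$.

\paragraph{The Candidates.} Take a complete $K$-ary tree of height $J$, and index the children of each internal node by $1,\ldots,K$. For a leaf $\ell$, write $v_0=\ell,v_1,\ldots,v_J$ for its path to the root, and $i_j$ for the index of $v_{j-1}$ as a child of $v_j$.

Each internal node $v$ owns \emph{path candidates} $b^v_0,\ldots,b^v_T$ and one further candidate $a_v$. We omit the superscript when $v$ is clear.

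A \emph{probe} is a tuple $\gamma=(\ell,t_1,\ldots,t_J)$, where $\ell$ is a leaf and $i_j$ opposes step $t_j$ for every $j$. Each probe has its own \emph{hub} candidate $o_\gamma$ and its own \emph{helper} candidates $c_{\gamma,1},\ldots,c_{\gamma,J}$. The helper $c_{\gamma,j}$ is owned by $v_j$, and we call it a \emph{helper of step $t_j$} at that node. Hubs have no owner. When a probe is fixed, we abbreviate
\[
o=o_\gamma,\qquad c_j=c_{\gamma,j},\qquad p_j=b^{v_j}_{t_j-1},\qquad q_j=b^{v_j}_{t_j}.
\]
Let $V_v$ be the set of candidates owned by $v$ or by its descendants, so that $V_\ell=\emptyset$ for a leaf. Let $V$ be the set of all candidates just defined.

\paragraph{The Voters.} At an internal node $v$, each candidate owned by $v$ has a \emph{position} in $\mathbb R^K$:
\begin{itemize}[itemsep=0pt]
\item $b_t$ is at $h^t$;
\item every helper of step $t$ is at $h^{t-1}$;
\item $a_v$ is at $(-\frac12,\ldots,-\frac12)$.
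\end{itemize}
The remaining candidates of $V_v$, which belong to the subtrees of its children, are given position $0$ at $v$.

Once $V$ is identified with a subset of $C$, each leaf $\ell$ has a ballot $r_\ell$. It ranks $V_{v_1}$ first, then $V_{v_2}\setminus V_{v_1}$, and so on, with all candidates outside $V_{v_J}$ last in any order. Within $V_{v_j}\setminus V_{v_{j-1}}$, it ranks candidates by \emph{increasing} coordinate $i_j$ of their position at $v_j$. Ties are broken in the following order:
\begin{enumerate}[itemsep=0pt]
\item helpers at $v_j$ of steps that $i_j$ opposes;
\item path candidates of $v_j$, with later ones first;
\item all other candidates.
\end{enumerate}

\begin{lemma}[The voters at a node]\label{lem:voters}
Let $v$ be an internal node. For each $i$, let $r_i$ be the ballot of any leaf in the subtree of the $i$-th child of $v$. Then:
\begin{enumerate}[label=(\alph*),itemsep=1pt]
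\item Each $r_i$ ranks $V_v$ above all other candidates.
\item If $i$ opposes step $t$, then $r_i$ ranks every helper of step $t$ above $b_{t-1}$, and $b_{t-1}$ above $b_t$. Otherwise, $r_i$ ranks $b_t$ above $b_{t-1}$ and above every helper of step $t$.
\item For $i<k$, no candidate is above $b_{t(i,k)}$ in both $r_i$ and $r_k$.
\item Each candidate is above $a_v$ in at most two of $r_1,\ldots,r_K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) follow directly from the definition and the tie-breaking order.

A candidate in the subtree of child $j$ has position $0$ at $v$. It is therefore below $a_v$ in every ballot other than $r_j$, and below every candidate whose relevant coordinate is $-1$. A candidate owned by $v$ can be above $a_v$ in $r_i$ only if its $i$-th coordinate is $-1$. This proves (d).

For (c), the candidate would have to be owned by $v$ and have position $-e_i-e_k$. Apart from $b_{t(i,k)}$, only the helpers of the next step have this position. Index $k$ does not oppose that step, so $r_k$ ranks those helpers below $b_{t(i,k)}$.
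\end{proof}

\paragraph{The Blueprint.} We give every candidate in $V$ a list. The candidates $a_v$ have empty lists. For each probe, let
\[
L_o=(c_1,q_1,c_2,q_2,\ldots,c_J,q_J),\qquad L_{c_j}=(p_j,q_j,o,q_{j-1}),
\]
omitting $q_0$. The list of a path candidate $b_t$ of node $v$ consists of the following parts, in order. Entries that do not exist are omitted.
\begin{enumerate}[itemsep=0pt]
\item For each probe with $q_j=b_t$, in any order, the \emph{block} $(c_{j+1},o,c_j)$.
\item The predecessor $b_{t-1}$.
\item All candidates of $V_v\setminus\{b_t\}$ that do not appear in parts 1, 2, 4, or 5.
\item The successor $b_{t+1}$.
\item The helpers of step $t+1$ at $v$.
\end{enumerate}
The only members of $V_v$ in part 1 are the helpers of step $t$ at $v$.

The edges are the pairs $\{b_{t-1},b_t\}$ at every node and, for every probe, the pairs
\[
\{c_j,p_j\},\qquad\{c_j,q_j\},\qquad\{o,c_j\},\qquad\{o,q_j\},\qquad\{q_j,c_{j+1}\}.
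\]

\begin{lemma}\label{lem:isblueprint}
These lists and edges form a blueprint.
\end{lemma}
\begin{proof}
The endpoints of each edge appear in each other's lists. We check \eqref{eq:blueprint}.
\begin{itemize}[itemsep=1pt]
\item $\{b_{t-1},b_t\}$: only the blocks of $b_t$ precede $b_{t-1}$ in $L_{b_t}$. A probe uses one step at each node of its path, so these blocks are disjoint from those of $b_{t-1}$. Their elements either lie outside $V_v$ or are helpers of step $t$. In neither case do they precede $b_t$ in $L_{b_{t-1}}$.
\item $\{c_j,p_j\}$: the candidate $p_j$ is first in $L_{c_j}$.
\item $\{c_j,q_j\}$: only $p_j$ precedes $q_j$ in $L_{c_j}$, and $p_j$ follows $c_j$ in $L_{q_j}$.
\item $\{o,c_j\}$: only $p_j$ and $q_j$ precede $o$ in $L_{c_j}$, and neither precedes $c_j$ in $L_o$.
\item $\{o,q_j\}$: only $c_{j+1}$ and the helpers and hubs of other probes precede $o$ in $L_{q_j}$. None of these precedes $q_j$ in $L_o$.
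\item $\{q_j,c_{j+1}\}$: only helpers and hubs of other probes precede $c_{j+1}$ in $L_{q_j}$. None of these is in $L_{c_{j+1}}$.\qedhere
\end{itemize}
\end{proof}

The blueprint depends only on $D$. Let $m_0$ be given by Proposition~\ref{prop:calibration} for this blueprint and our $\delta$. In the next two subsections, fix an admissible rule $f$ on $m\ge m_0$ candidates, together with the realization and weights from that proposition. We say that a candidate $p$ is \emph{at level $\lambda$} if its ballot $\hat p$ has mass $\lambda w_p$. Since $w_p\ge1$, a level of at least $D$ is enough for a contest over a single voter.

\begin{table}[t]
\centering\small
\begin{tabular}{ll}
\toprule
\textbf{Notation} & \textbf{Meaning}\\
\midrule
$K$, $M$ & Number of voters to be overruled, and a bound on the mass that overrules them\\
$h^0,\ldots,h^T$ & Walk in $\mathbb Z^K$ whose steps are each opposed by at most one index\\
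$t(i,k)$ & Time at which the walk is at $-e_i-e_k$\\
$b_t$, $a_v$, $V_v$ & Path candidates, eventual supermajority winner, and candidates of the subtree at $v$\\
$r_\ell$, $\hat p$ & Ballot of leaf $\ell$, and calibrated ballot with first choice $p$\\
$o$, $c_j$, $p_j\to q_j$ & Hub, helpers, and selected steps of a probe\\
$w_p$, $\delta$ & Weights and precision of the calibration\\
$\Lambda$, $\varepsilon$ & Starting level, and relative growth of the level at each step\\
\bottomrule
\end{tabular}
\caption{Notation for the proof of Theorem~\ref{thm:main}.}
\label{tab:notation}
\end{table}

\subsection{Every Voter Is Cheap Somewhere}

\begin{definition}[Cheap Voters]
A leaf $\ell$ is \emph{cheap} at its ancestor $v_j$ if, for every step $t$ opposed by $i_j$, candidate $b^{v_j}_t$ at level $\Lambda(1+\varepsilon)^t$ beats $b^{v_j}_{t-1}$ at level $\Lambda(1+\varepsilon)^{t-1}$ over $r_\ell$.
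\end{definition}

In words, a relative increase of $\varepsilon$ in votes outweighs her objection to any one step at that node. If this failed at all $J$ ancestors, the prices would accumulate to more than decisiveness allows.

\begin{lemma}\label{lem:cheap}
Every leaf is cheap at one of its ancestors.
\end{lemma}
\begin{proof}
Suppose that $\ell$ is cheap at none of them. Choose a failing step $t_j$ at each $v_j$, and consider the probe $(\ell,t_1,\ldots,t_J)$. Write $r=r_\ell$. By Lemma~\ref{lem:voters}(a,b),
\begin{equation}\label{eq:order}
c_1\succ_r p_1\succ_r q_1\succ_r c_2\succ_r p_2\succ_r q_2\succ_r\cdots\succ_r q_J.
\end{equation}
Put $\lambda_j=D\rho^{j-1}\in[D,\Lambda]$. Fix the following levels:
\[
p_j\text{ at }\lambda_j,\qquad c_j\text{ at }(1+\delta)\lambda_j,\qquad q_j\text{ at }(1+\varepsilon)\lambda_j.
\]
Give $\hat o$ mass $3D^8$. Unless stated otherwise, contests below use these masses and the background $r$.

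\emph{First, $p_j$ beats $q_j$.} Let $\lambda'=\Lambda(1+\varepsilon)^{t_j-1}\ge\lambda_j$. By the choice of $t_j$ and Lemma~\ref{lem:pair}(a), $p_j$ at level $\lambda'$ beats $q_j$ at level $(1+\varepsilon)\lambda'$ over $r$. Both masses are at least $\lambda'\ge D\lambda'/\lambda_j$, and $p_j\succ_r q_j$. By Lemma~\ref{lem:pair}(b), the outcome is the same over the background $(\lambda'/\lambda_j)r$. Scaling this profile by $\lambda_j/\lambda'$ proves the claim.

\emph{Second, $c_j$ beats $p_j$, and $q_j$ beats $c_{j+1}$.} In both pairs, the first level is $1+\delta$ times the second, because $(1+\varepsilon)\lambda_j=(1+\delta)^2\lambda_{j+1}$. So both claims hold over the empty background by Proposition~\ref{prop:calibration}. By \eqref{eq:order} and Lemma~\ref{lem:pair}(b), they also hold over $r$.

\emph{Third, $c_j$ beats $q_j$.} The ballots of $c_j,p_j,q_j$ are pairwise rivals, and $p_j$ precedes $q_j$ in $L_{c_j}$. The claim follows from the previous two and Lemma~\ref{lem:trans}.

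We now bring in the hub. The mass of $c_1$ is at most $2D^7$, and $3D^8\ge D(1+2D^7)$. Hence $o$ beats $c_1$ by decisiveness. Each of $(o,c_j,q_j)$ and $(o,q_j,c_{j+1})$ is a triangle of rivals whose second entry precedes its third in $L_o$. Repeated use of Lemma~\ref{lem:trans} therefore shows that $o$ beats $q_1,c_2,q_2,\ldots,q_J$.

But the mass of $q_J$ is at least $\lambda_J\ge4D^9\ge D(1+3D^8)$. So $q_J$ beats $o$ by decisiveness, a contradiction.
\end{proof}

\begin{lemma}\label{lem:node}
There is an internal node $v$ such that the subtree of each of its $K$ children contains a leaf that is cheap at $v$.
\end{lemma}
\begin{proof}
Otherwise, every internal node has a child whose subtree contains no leaf that is cheap at that node. Follow such children down from the root. The leaf reached is cheap at none of its ancestors, contradicting Lemma~\ref{lem:cheap}.
\end{proof}

\subsection{From One Voter to Many}

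Fix the node $v$ from Lemma~\ref{lem:node}, and let $r_1,\ldots,r_K$ be the ballots of the corresponding cheap leaves. Define
\[
B_{i,k}=r_i+\cdots+r_k,\qquad Q_t=\Lambda(1+\varepsilon)^t\,w_{b_t}\,\hat b_t.
\]
We move the winner from $b_{t-1}$ to $b_t$ by adding $Q_t$ and then removing $Q_{t-1}$. Participation will prevent any third candidate from winning along the way.

\begin{lemma}[Walking the winner]\label{lem:walk}
For all $1\le i\le k\le K$,
\begin{align}
f(B_{i,k}+Q_t)&=b_t&&\text{for $t(i,k)\le t\le T$,}\label{eq:single}\\
f(B_{i,k}+Q_{t-1}+Q_t)&=b_t&&\text{for $t(i,k)<t\le T$.}\label{eq:double}
\end{align}
\end{lemma}
\begin{proof}
We use induction on $k-i$.

\emph{One voter.} Let $i=k$. Equation \eqref{eq:single} follows from decisiveness. If $i$ opposes step $t$, then \eqref{eq:double} follows from cheapness. Otherwise, $r_i$ ranks $b_t$ above $b_{t-1}$. Since $\varepsilon\ge\delta$, candidate $b_t$ wins the contest over the empty background by Proposition~\ref{prop:calibration}. Lemma~\ref{lem:pair}(b) then gives \eqref{eq:double}.

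\emph{Several voters.} Let $i<k$. Call a candidate a \emph{threat to $b_t$} if both $r_i$ and $r_k$ rank it above $b_t$. By Lemma~\ref{lem:voters}(a,b):
\begin{equation}\label{eq:threat}
\text{every threat to $b_t$ lies in $V_v$, and is neither $b_{t-1}$ nor a helper of step $t$ at $v$.}
\end{equation}

The walk visits shorter intervals first, so $t(i+1,k)$ and $t(i,k-1)$ are both less than $t(i,k)$. Consider any profile appearing in \eqref{eq:single} or \eqref{eq:double}. By the induction hypothesis, removing either $r_i$ or $r_k$ from it leaves a profile won by $b_t$. Thus \eqref{eq:part} gives:
\begin{equation}\label{eq:either}
\text{the winner of that profile is either $b_t$ or a threat to $b_t$.}
\end{equation}

We now use induction on $t$. For $t=t(i,k)$, there is no threat by Lemma~\ref{lem:voters}(c), so \eqref{eq:single} holds. Let $t>t(i,k)$, and assume $f(B_{i,k}+Q_{t-1})=b_{t-1}$.

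First add $Q_t$. By \eqref{eq:part}, the new winner is weakly above $b_{t-1}$ in $\hat b_t$. The only such members of $V_v$ are $b_t$, $b_{t-1}$, and the helpers of step $t$. By \eqref{eq:threat}, none is a threat. So \eqref{eq:either} gives \eqref{eq:double}.

Now remove $Q_{t-1}$. By \eqref{eq:part}, the new winner is weakly below $b_t$ in $\hat b_{t-1}$. The only such members of $V_v$ are $b_t$ and the helpers of step $t$. Again none is a threat, so \eqref{eq:either} gives \eqref{eq:single}.
\end{proof}

\subsection{Final Steps}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m_0$ be as above, and let $f$ be a homogeneous rule with participation on $m\ge m_0$ candidates. It suffices to find a rational profile with the required properties, since clearing denominators preserves them.

\medskip\noindent
\textbf{Case 1:} $f$ is not $D$-decisive. Then some $P=B+\mu r$, with $\mu>0$ and $\mu\ge D|B|$, does not elect $a=\topc(r)$. This candidate is a $\frac{D}{D+1}$-supermajority winner.

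Apply Lemma~\ref{lem:metric} with $x(a)=0$ and $x=1$ on all other candidates. Take $y=0$ for the voters in $\mu r$, and $y=\frac12$ for those in $B$. Then $\cost(a)=|B|/2$, while $\cost(f(P))\ge\mu>D|B|/2$.

\medskip\noindent
\textbf{Case 2:} $f$ is $D$-decisive, and hence admissible. Take $P=B_{1,K}+Q_T$ and $a=a_v$. By Lemma~\ref{lem:walk}, $f(P)=b_T\ne a$. The mass $\mu$ of $Q_T$ satisfies
\[
\mu\le\Lambda(1+1/T)^TD^6\le3\Lambda D^6=M.
\]
By Lemma~\ref{lem:voters}(d), $a$ is preferred to each other candidate by at least $K-2$ voters. Since $K=(D+1)(M+2)\ge2(D+1)+D\mu$, we have
\[
\frac{K-2}{K+\mu}\ge\frac{D}{D+1},
\]
which proves (i).

For (ii), define $x$ on $V_v$ as the maximum of $0$ and the coordinates of the candidate's position at $v$. Put $x=D+1$ outside $V_v$. Then $0\le x\le D+1$ and $x(a)=0$.

For each voter $i$, define $x_i$ on $V_v$ as the maximum of $0$ and the $i$-th coordinate, and put $x_i=D+1$ outside $V_v$. The function $x_i$ is nondecreasing along $r_i$; in particular, it is $0$ on the candidates of the $i$-th child, which $r_i$ ranks first. The coordinates of every position differ by at most one, so $x_i\le x\le x_i+1$. Hence $c\succ_{r_i}c'$ implies $x(c)-x(c')\le1$.

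We may therefore apply Lemma~\ref{lem:metric} with $y=\frac12$ for each of these $K$ voters and $y=\frac{D+1}{2}$ for the voters in $Q_T$. Since $\mu(D+1)\le K$,
\[
\cost(a)=\frac K2+\frac{\mu(D+1)}2\le K.
\]
Every candidate weakly below $b_T$ in $r_i$ has $x_i=D+1$, and hence $x=D+1$. Thus
\[
\cost(b_T)\ge K(D+1)>D\cdot\cost(a),
\]
as required.
\end{proof}

\begin{remark}[Eventual homogeneity]\label{rem:eventual}
It is enough that, for each profile $P$, the winner $f(tP)$ be constant for all sufficiently large integers $t$. The eventual winners define a homogeneous rule, which inherits participation. If $P$ is the profile that Theorem~\ref{thm:main} gives for this rule, then $tP$ is such a profile for $f$ when $t$ is large.
\end{remark}

\section{Discussion and Future Work}

We have shown that pricing preferences in votes turns participation into a quantitative restriction. Several questions remain.

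\paragraph{(a) The Rate of Growth.} Our value of $m_0$ comes from a hypergraph Ramsey number, and we have not tried to optimize it. Does the logarithmic type of lower bound known for scoring rules \cite{ABEPS18} hold for every rule with participation? An efficient version of Proposition~\ref{prop:calibration} would be the main step toward such a bound.

\paragraph{(b) Removing Homogeneity.} Homogeneity makes each exchange rate a single number, and lets us compare contests at different scales. A rule that rounds vote counts to powers of two need not respond at all when a bloc grows by a factor of $1+\varepsilon$. Our proof does not cover such rules, or rules that are not anonymous. We leave both cases open.

\paragraph{(c) Randomization.} Determinism cannot be dropped. Under Random Dictatorship, voting only moves probability to the voter's first choice, and the expected distortion is at most $3$ \cite{AP17}. Other randomized rules achieve distortion $5/2$ \cite{Fra26,Ye26}, and further improvements have followed. How low can expected distortion be if the lottery obtained by voting must stochastically dominate the one obtained by abstaining?

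\paragraph{Conclusion.} Mira can keep the first promise, and she can keep the second in any one election with a known, fixed number of candidates if the quota is high enough. But if her rule is deterministic and counts vote shares, no fixed quota below unanimity and no fixed approximation factor will serve for every number of candidates.

\end{document}
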